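\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{The number of generators of iterated wreath products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $(G_n,X_n)$ be an arbitrary sequence of finite permutation groups. We find the exact minimal
number of topological generators of the iterated wreath product $\ldots\wr G_2\wr G_1$, assuming
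neither transitivity nor any bound on the number of generators of the groups $G_n$. As a corollary
we obtain a criterion for finite generation that is valid for all sequences. We also show that the
$n$-th wreath power of a transitive group $H$ needs exactly as many generators as
$(H/H')^{n-1}\wr H$. In particular, all wreath powers of a perfect transitive group $H$ are
generated by $d(H)$ elements.
\end{abstract}

\section{\large Introduction}

For a finite permutation group $(K,X)$ and a finite or profinite group $H$, we write
$H\wr K=H^X\rtimes K$ for the permutational wreath product. A finite or infinite sequence of finite
permutation groups $(G_n,X_n)$, with $X_n\neq\emptyset$, defines the profinite group
\[
W=\ldots\wr G_2\wr G_1=\varprojlim\,(G_n\wr\ldots\wr G_2\wr G_1).
\]
Let $d(G)$ be the minimal number of (topological) generators of $G$. This paper computes $d(W)$.

For a finite group $G$, let $T(G)$ be its largest quotient that is a direct product of non-abelian
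simple groups. Suppose that $G_n$ has $o_n$ orbits and $e_n$ fixed points, and that its shortest
orbit has length $m_n$. Put $M_n=m_1\cdots m_{n-1}$ and
\[
A_n=\prod_{i\geq n}(G_i/G_i')^{o_n\cdots o_{i-1}},\qquad
T_n=\prod_{i\geq n}T(G_i)^{e_n\cdots e_{i-1}},\qquad Q_n=A_n\times T_n ,
\]
where empty products equal $1$. For non-trivial transitive groups we simply have
$M_n=|X_1|\cdots|X_{n-1}|$, $A_n=\prod_{i\geq n}G_i/G_i'$ and $T_n=T(G_n)$.

\begin{thm}\label{main}
For every sequence of finite permutation groups $(G_n,X_n)$,
\[
d(\ldots\wr G_2\wr G_1)=1+\sup_{n\geq 1}\left\lceil\frac{d(Q_{n+1}\wr G_n)-1}{M_n}\right\rceil .
\]
Each number $d(Q_{n+1}\wr G_n)$ is determined by the explicit inequalities of
Proposition~\ref{eval}.
\end{thm}

The proof rests on two observations. A subgroup of $H\wr K$ is the whole group as soon as its point
stabilizers project onto $H$ and it maps onto $\overline H\wr K$, where $\overline H$ is the largest
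quotient of $H$ that is a direct product of simple groups. Moreover, the first of these conditions
can be arranged without disturbing the second, by applying Gasch\"utz's lemma to subgroups of finite
index in a free group. The theorem does not depend on the classification of finite simple groups. The
corollaries use the fact that these groups are $2$-generated.

I.~Bondarenko \cite{Bo} proved that, for transitive groups with $d(G_n)$ bounded, $W$ is finitely
generated if and only if $\prod G_n/G_n'$ is. E.~Detomi and A.~Lucchini \cite{DL} settled finite
generation for all transitive sequences: the additional condition is $d(G_n)=O(M_n)$. They also gave an
upper bound for $d(W)$. M.~Burger and S.~Mozes \cite{BM} treated constant sequences that need not be
transitive. Corollary~\ref{crit} gives a criterion for all sequences. In it a third condition
appears, which cannot be omitted even when all the $G_n$ are isomorphic to $\Alt(5)$ and have no
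fixed points.

The exact value of $d(W)$ was known for special transitive families. A.~Lucchini
\cite[Theorem~2]{Lu} proved that
\begin{equation}\label{luc}
d(H\wr K)=\max\left\{d(H/H'\wr K),\ 1+\left\lceil\frac{d(H)-1}{|X|}\right\rceil\right\}
\end{equation}
for soluble $H$ and transitive $K$. This is the model for our formula; Example~\ref{a5} shows that
(\ref{luc}) itself is false for general $H$. M.~Bhattacharjee \cite{Bh} and M.~Quick \cite{Q} showed
that $d(W)=2$ for non-abelian simple groups. A.~Woryna \cite{Wo} computed $d(W)$ for abelian groups,
J.~Lu and M.~Quick \cite{LQ} for alternating, symmetric and cyclic groups in their natural actions,
and J.~Lu \cite{L} for almost simple groups in their regular actions. The last two papers proceed by
proving that $d(W)=\max\{2,d(A_2\wr G_1)\}$. Corollary~\ref{trans} gives this equality for all
transitive sequences with $d(G_n)\leq\lceil M_n/2\rceil$ for $n\geq2$.

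For the wreath powers $H\wr\ldots\wr H$ of a transitive group, it is shown in \cite{Bo} that the
number of generators is bounded if $H$ is perfect and grows linearly if it is not.
Corollary~\ref{power} determines this sequence. It is constant in the first case, and it is eventually an
arithmetic progression with difference $d(H/H')$ in the second.

\section{\large Generating tuples of a permutational wreath product}

Let $P(G,k)$ be the probability that $k$ random elements generate a finite group $G$. We use
Schreier's formula, by which a subgroup of index $m$ in a free group of rank $d$ is free of rank
$m(d-1)+1$, and two other classical facts.

\emph{Gasch\"utz's lemma} \cite{Ga1}. If $N$ is a normal subgroup of a finite group $G$ and $F$ is free
of rank $k$, then every epimorphism $F\to G/N$ has exactly $|N|^kP(G,k)/P(G/N,k)$ lifts to an
epimorphism $F\to G$.

\emph{Hall's lemma} \cite{H}. Let $S$ be a finite non-abelian simple group. A homomorphism to $S^t$ is
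onto if and only if its $t$ coordinates are onto and have pairwise distinct kernels. Hence
$d(S^t)\leq k$ if and only if $t\leq h_S(k)$, where $h_S(k)=|S|^kP(S,k)/|\Aut S|$.

Appending an arbitrary element to a generating tuple shows that $h_S(k+1)\geq|S|h_S(k)$. So a
direct product $T$ of non-abelian finite simple groups satisfies
\begin{equation}\label{log}
d(T^z)\leq d(T)+\lceil\log_{60}z\rceil .
\end{equation}

Throughout this section $(K,X)$ is a finite permutation group acting on the right, and
$x_1,\ldots,x_o$ represent its orbits. For $x\in X$ we denote by $K_x$ the stabilizer of $x$, by
$\ell(x)$ the length of its orbit, and by $z(x)$ the number of points $y\in X$ with $K_y=K_x$.
Elements of $H\wr K$ are written $g=(g_x)_{x\in X}k$, so that $(gg')_x=g_xg'_{xk}$. The map
$g\mapsto g_x$ is a homomorphism from the stabilizer of $x$ to $H$. For finite $H$, let $J=J(H)$ be
the intersection of the maximal normal subgroups of $H$, and put $\overline H=H/J$. Note that a normal
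subgroup $N$ with $NJ=H$ equals $H$.

\begin{lem}\label{recog}
Let $H$ be finite and let $E\leq H\wr K$. Suppose that $E$ maps onto $\overline H\wr K$ and that, for
each $j$, the stabilizer of $x_j$ in $E$ maps onto $H$ under $g\mapsto g_{x_j}$. Then $E=H\wr K$.
\end{lem}

\begin{proof}
Put $D=E\cap H^X$; then $DJ^X=H^X$. Since $D$ is normal in $E$, its projection to the coordinate $x_j$
is normal in $H$. This projection supplements $J$, so it equals $H$. Conjugating by elements of $E$,
we see that $D$ projects onto every coordinate.

We show by induction on $|X|$ that these two properties of a subgroup $D\leq H^X$ force $D=H^X$. Write
$H^X=H\times H^Y$. By induction $D$ projects onto $H^Y$. If $D\neq H^X$, then Goursat's lemma gives a
simple group $S$ and epimorphisms $\alpha:H\to S$, $\beta:H^Y\to S$ such that $\alpha(h)=\beta(u)$
for all $(h,u)\in D$. The image under $\beta$ of each factor of $H^Y$ is $1$ or $S$, so $\beta$ kills
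$J^Y$. Also $\alpha$ kills $J$. Therefore $DJ^X$ lies in the proper subgroup defined by
$\alpha(h)=\beta(u)$, a contradiction.
\end{proof}

Let $F$ be free of rank $d\geq1$ and let $\varphi:F\to K$ be an epimorphism. Put $R=\ker\varphi$ and
$F_B=\varphi^{-1}(B)$ for $B\leq K$, and let $F$ act on $X$ through $\varphi$. The stabilizer $F_j$ of
$x_j$ is free of rank $r_j=\ell(x_j)(d-1)+1$.

A lift $\psi:F\to H\wr K$ of $\varphi$ is the same thing as an arbitrary labelling of the Schreier
graph of $F$ on $X$ by elements of $H$: the edge $x\to xs$, for a basis element $s$, is labelled by
$\psi(s)_x$. The lift defines homomorphisms
\[
\rho_j:F_j\to H,\qquad \rho_j(w)=\psi(w)_{x_j}.
\]
Choose a spanning tree in each component of the graph. The remaining edges of the $j$-th component
index a basis of $F_j$. The value of $\rho_j$ on the basis element of an edge with label $h$ is
$ahb^{-1}$, where $a$ and $b$ depend only on the labels of the tree. Consequently:
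\begin{itemize}
\item[$(*)$] lifts of $\varphi$ correspond bijectively to arbitrary choices of labels on the $|X|-o$
tree edges together with homomorphisms $\rho_j:F_j\to H$, $1\leq j\leq o$. This correspondence
commutes with passing to quotients of $H$.
\end{itemize}

\begin{prop}\label{red}
Let $H$ be a finite group and let $d\geq1$. The group $H\wr K$ is $d$-generated if and only if
$\overline H\wr K$ is $d$-generated and $d(H)\leq r_j$ for all $j$. In this case
\begin{equation}\label{prob}
P(H\wr K,d)=P(\overline H\wr K,d)\prod_{j=1}^{o}\frac{P(H,r_j)}{P(\overline H,r_j)} .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\overline H\wr K$ is $d$-generated. Take an epimorphism
$\overline\psi:F\to\overline H\wr K$ and let $\varphi$ be the induced map to $K$. The associated maps
$\overline\rho_j:F_j\to\overline H$ are onto. By Lemma~\ref{recog}, a lift $\psi:F\to H\wr K$ of
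$\overline\psi$ is onto if and only if all the $\rho_j$ are onto. By $(*)$ and Gasch\"utz's lemma, the
number of such lifts is
\[
|J|^{|X|-o}\prod_j|J|^{r_j}\frac{P(H,r_j)}{P(\overline H,r_j)}
=|J|^{d|X|}\prod_j\frac{P(H,r_j)}{P(\overline H,r_j)} .
\]
Summing over $\overline\psi$ gives (\ref{prob}), and the right-hand side of (\ref{prob}) is non-zero exactly when
$d(H)\leq r_j$ for all $j$.
\end{proof}

It remains to deal with products of simple groups. Let $d\geq\max\{1,d(K)\}$, and let $S$ be a
non-abelian simple group, identified with $\Inn S$. For $L\leq B\leq K$ put $r=|K:B|(d-1)+1$ and
\[
\nu_S(L,B)=\frac1{|\Aut S|}\sum_{S\leq Y\leq\Aut S}
\left(u_Y|S|^{r}\frac{P(Y,r)}{P(Y/S,r)}-v_Y\right).
\]
Here $u_Y$ is the number of epimorphisms $B\to Y/S$ that are trivial on $L$, and $v_Y$ is the number of
epimorphisms $B\to Y$ that map $L$ into $S$. The first term is read as $0$ when $u_Y=0$. Finally, put
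\[
c_S(L,d)=\sum_{L\leq B\leq K}\mu(L,B)\,\nu_S(L,B),
\]
where $\mu$ is the M\"obius function of the subgroup lattice of $K$.

\begin{prop}\label{eval}
Let $Q=A\times\prod_SS^{t_S}$, where $A$ is a profinite abelian group whose Sylow $p$-subgroup has
rank $t_p$, and $S$ runs over the non-abelian finite simple groups (the numbers $t_p,t_S$ may be
infinite). For $d\geq1$, the group $Q\wr K$ is $d$-generated if and only if $d\geq d(K)$ and the
following conditions hold:
\begin{itemize}
\item[(a)] for every prime $p$ and every irreducible $\FF_pK$-module $V$,
\[
t_p\sum_{j=1}^{o}\dim V^{K_{x_j}}+\dim Z^1(K,V)\leq d\,\dim V;
\]
\item[(b)] $t_S\,z(x)\leq c_S(K_x,d)$ for every $S$ and every $x\in X$.
\end{itemize}
\end{prop}

Part (a) is a standard computation going back to Gasch\"utz \cite{Ga2} (compare \cite{Lu}). Part (b)
makes explicit, for wreath products, the count of F.~Dalla Volta and A.~Lucchini \cite{DVL} for
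crown-based powers.

\begin{proof}
Passing to finite quotients, we may assume that $Q$ is finite. Factoring out the Frattini subgroup of
$A^X$, we may assume that $A=\prod_pC_p^{t_p}$. Let $d\geq d(K)$ and fix an epimorphism
$\varphi:F\to K$. By Gasch\"utz's lemma, $Q\wr K$ is $d$-generated if and only if some lift $\psi$ of
$\varphi$ satisfies $\psi(R)=Q^X$. Powers of distinct simple groups have no common composition factor,
so this can be tested for each simple group separately.

\emph{Let $Q=C_p^t$.} Lifts are cocycles $\gamma\in Z^1(F,U)$, where $U=(\FF_pX)^t$, and $\gamma(R)$ is
a submodule of $U$. Thus $\gamma(R)=U$ if and only if $\theta\gamma$ is non-zero on $R$ for every
irreducible $V$ and every non-zero $\theta\in\Hom_K(U,V)$. Write
$U/\operatorname{rad}U=\bigoplus_VV^{n_V}$, where $n_V$ is the dimension of $\Hom_K(U,V)$ over the field
$\End_K(V)$. As $F$ is free, the components of $\gamma$ in this decomposition can be any elements of
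$Z^1(F,V)\cong V^d$. Our condition says that, for each $V$, the $n_V$ components are linearly
independent over $\End_K(V)$ modulo the subspace $Z^1(K,V)$ of cocycles vanishing on $R$. This can be
achieved if and only if
\[
\dim\Hom_K(U,V)\leq d\,\dim V-\dim Z^1(K,V).
\]
Since $\Hom_K(\FF_pX,V)\cong\bigoplus_jV^{K_{x_j}}$, this is (a).

\emph{Let $Q=S^t$.} Let $\Omega$ be the set of normal subgroups $N$ of $R$ such that $R/N\cong S$ and
the normalizer of $N$ in $F$ induces only inner automorphisms on $R/N$. Conjugation makes $\Omega$ a
finite $K$-set. We claim that a surjective lift exists if and only if the $K$-set
$X\times\{1,\ldots,t\}$ embeds in $\Omega$.

A lift $\psi$ gives coordinate maps $R\to S$, indexed by the pairs $(y,i)\in X\times\{1,\ldots,t\}$.
Let $N_{y,i}$ be their kernels. For $u\in R$ and $w\in F$ we have
\[
\psi(w^{-1}uw)_{yw}=\psi(w)_y^{-1}\,\psi(u)_y\,\psi(w)_y .
\]
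Hence $N_{yw,i}=N_{y,i}^{\,w}$. If $\psi$ is onto, then the $N_{y,i}$ are pairwise distinct, and the
same identity shows that they lie in $\Omega$. So they define an embedding. Conversely, let
$(y,i)\mapsto N_{y,i}$ be an embedding. Conjugation gives homomorphisms
$F_j\to\Inn(R/N_{x_j,i})\cong S$, whose restrictions to $R$ are onto with kernel $N_{x_j,i}$. Take them
as the coordinates of $\rho_j$ in $(*)$. The coordinate maps of the resulting lift are onto and have
the prescribed kernels, so the lift is onto by Hall's lemma. This proves the claim.

One finite $K$-set embeds in another if and only if, for each $L\leq K$, it has at most as many points
with stabilizer exactly $L$ as the other. So it suffices to prove that $\Omega$ has $c_S(L,d)$ points
with stabilizer $L$.

Consider the normal subgroups $N$ of $R$ with $R/N\cong S$ such that $F_L$ normalizes $N$ and induces
inner automorphisms on $R/N$. By M\"obius inversion, it is enough to show that exactly $\nu_S(L,B)$
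of them are normalized by $F_B$. Such an $N$, together with one of the $|\Aut S|$ isomorphisms
$R/N\to S$, is the same thing as a homomorphism
\begin{equation}\label{rho}
\rho:F_B\to\Aut S\qquad\text{with}\qquad\rho(R)=\rho(F_L)=S .
\end{equation}
Fix $Y$ with $S\leq Y\leq \Aut S$. By Gasch\"utz's lemma there are $u_Y|S|^rP(Y,r)/P(Y/S,r)$
epimorphisms $\rho:F_B\to Y$ with $\rho(F_L)\leq S$. For each of them $\rho(R)$ is $1$ or $S$, and
$\rho(R)=1$ occurs $v_Y$ times. Summing over $Y$ completes the proof.
\end{proof}

Condition (b) has a closed form up to a small error.

\begin{lem}\label{est}
Let $T$ be a direct product of non-abelian finite simple groups and let $d\geq\max\{1,d(K)\}$.
\begin{itemize}
\item[(i)] If $T\wr K$ is $d$-generated, then $d(T^{z(x)})\leq\ell(x)(d-1)+1$ for all $x\in X$.
\item[(ii)] Suppose that $d>d(K)$, or that $K$ is transitive and $|X|\geq2$. If
$d(T^{z(x)})\leq\ell(x)(d-1)$ for all $x\in X$, then $T\wr K$ is $d$-generated.
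\end{itemize}
\end{lem}

\begin{proof}
We may assume that $T=S^t$ with $1\leq t<\infty$. Fix $x$ and write $L=K_x$, $\ell=\ell(x)$,
$k=\ell(d-1)$, $s=|S|$, $h=h_S$ and $c=c_S(L,d)$. Let $q$ be the number of normal subgroups of $L$
with quotient $S$. The interpretation of $c$ and $\nu_S$ in the previous proof gives
$c\leq\nu_S(L,L)=h(k+1)-q$. This proves (i).

In (ii) we have $k\geq2$ and $tz(x)\leq h(k)$, so it suffices to show that $c\geq h(k)$. As $S$ is
$2$-generated \cite[Theorem~B]{AG}, we have $h(k)\geq s^{k-2}$. We also have $q\leq h(k)$. Indeed, if
$d>d(K)$, then $d(L)\leq\ell(d-2)+1\leq k$. If $K$ is transitive, then
$q\leq\log_{60}(\ell-1)!\leq60^{\ell-2}\leq h(k)$.

There are at most $\ell-1\leq k-1$ subgroups $B$ that contain $L$ as a maximal subgroup. Such a $B$ is
generated by $L$ and one more element, so at most $|\Out S|$ homomorphisms $B\to\Out S$ are trivial on
$L$. The rank of $F_B$ is at most $k/2+1$. Hence there are fewer than $|\Out S|\,s^{k/2+1}$
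homomorphisms (\ref{rho}); the inequality is strict because the trivial homomorphism is not among
them. Thus $\nu_S(L,B)<s^{k/2}$, and
\[
c\ \geq\ \nu_S(L,L)-\sum_B\nu_S(L,B)\ \geq\ s\,h(k)-q-\sum_B\nu_S(L,B),
\]
where the sums run over these subgroups $B$.

If $k\geq3$, then $(s-2)h(k)\geq(s-2)s^{k-2}\geq(k-1)s^{k/2}$, and so $c\geq h(k)$. If $\ell=1$, the sum
is empty and again $c\geq h(k)$. The remaining case is $k=\ell=d=2$. Here $K$ is cyclic, so $q=0$ and
$c\geq s\,h(2)-(s-1)\geq h(2)$.
\end{proof}

\section{\large Proof of Theorem~\ref{main} and its consequences}

Put $f_m(k)=1+\lceil(k-1)/m\rceil$. Then $f_m(k)\leq d$ if and only if $k\leq m(d-1)+1$, and
$f_m\circ f_{m'}=f_{mm'}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be finite, and let $(K,X)$ have $o$ orbits and $e$ fixed points. The abelianization of $H\wr K$
is $(H/H')^o\times K/K'$. We claim that $T(H\wr K)\cong T(H)^e\times T(K)$. Consider an epimorphism of
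$H\wr K$ onto a non-abelian simple group $S$ that is non-trivial on $H^X$. The images of the factors
of $H^X$ are normal in $S$ and commute pairwise, so exactly one of them is non-trivial. Its index $x$
is then fixed by $K$, and the epimorphism factors through the projection $g\mapsto g_x$ onto $H$. The
claim follows from Hall's lemma.

Suppose first that the sequence has finite length $k$. Put $U_n=G_k\wr\ldots\wr G_n$ and $U_{k+1}=1$,
so that $U_n=U_{n+1}\wr G_n$. By the previous paragraph $U_n/U_n'\cong A_n$ and $T(U_n)\cong T_n$. Hence
there are epimorphisms $U_n\to Q_n\to\overline{U_n}$. By Proposition~\ref{red}, for $d\geq1$,
\[
d(U_n)\leq d\quad\Longleftrightarrow\quad d(Q_{n+1}\wr G_n)\leq d\ \text{ and }\
d(U_{n+1})\leq m_n(d-1)+1 .
\]
Iterating, we obtain
\begin{equation}\label{iff}
d(W)\leq d\quad\Longleftrightarrow\quad d(Q_{n+1}\wr G_n)\leq M_n(d-1)+1\ \text{ for all }n .
\end{equation}

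For an infinite sequence, $W$ and each $Q_{n+1}\wr G_n$ are the inverse limits of the corresponding
groups for the truncated sequences. A surjective inverse limit of finite groups is $d$-generated if and
only if all its terms are. So (\ref{iff}) holds in this case too.

If $W\neq1$, then $Q_2\wr G_1\neq1$, so both sides of the formula in the theorem are at least $1$ and
it follows from (\ref{iff}). If $W=1$, both sides are $0$.
\end{proof}

\begin{rem}
Proposition~\ref{red} shows that Lucchini's formula (\ref{luc}) holds for every finite group $H$
that has no non-abelian simple quotient.
\end{rem}

In the next corollary, $\ell(x)$ and $z(x)$ for $x\in X_n$ refer to the action of $G_n$.

\begin{cor}\label{crit}
For an arbitrary sequence $(G_n,X_n)$, the group $W$ is finitely generated if and only if there is a
constant $C$ such that, for all $n$ and all $x\in X_n$,
\[
d(A_1)\leq C,\qquad d(G_n)\leq CM_n,\qquad d\bigl(T_{n+1}^{z(x)}\bigr)\leq CM_n\ell(x).
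\]
More precisely, let $a=d(A_1)$, and let $b$ be the supremum of all the numbers $f_{M_n}(d(G_n))$ and
$f_{M_n\ell(x)}\bigl(d(T_{n+1}^{z(x)})\bigr)$. Then
\[
\max\{a,b\}\leq d(W)\leq b+\max\{a,1\}.
\]
\end{cor}

\begin{proof}
We may assume that $W\neq1$, so that $b\geq1$. The group $A_1$ is a quotient of $W$, and
$b\leq d(W)$ by (\ref{iff}) and Lemma~\ref{est}(i).

For the upper bound put $d=b+\max\{a,1\}$ and $d_n=M_n(d-1)+1$. Then
$d_n\geq d(G_n)+\max\{a,1\}$. Since $A_{n+1}^{o_n}$ is a quotient of $A_1$,
\[
d(A_{n+1}\wr G_n)\leq d(G_n)+o_nd(A_{n+1})\leq d(G_n)+a\leq d_n .
\]
Also $d_n>d(G_n)$ and $d(T_{n+1}^{z(x)})\leq M_n\ell(x)(b-1)+1\leq\ell(x)(d_n-1)$. So
$T_{n+1}\wr G_n$ is $d_n$-generated by Lemma~\ref{est}(ii). By Proposition~\ref{eval}, so is
$Q_{n+1}\wr G_n$, and (\ref{iff}) applies.
\end{proof}

For transitive groups the third condition follows from the second by (\ref{log}), and we recover the
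criteria of \cite{Bo} and \cite{DL}. The following example shows that in general it is needed.

\begin{ex}
Let $G_n=\Alt(5)$ act on the disjoint union of $k_n$ copies of its natural $5$-point set. Then $A_1=1$,
$d(G_n)=2$, $T_{n+1}=\Alt(5)$, $z(x)=k_n$ and $M_n\ell(x)=5^n$. By Hall's lemma,
$d(\Alt(5)^k)=\log_{60}k+O(1)$. Hence $W$ is finitely generated if and only if $\log k_n=O(5^n)$.
\end{ex}

For transitive groups the M\"obius sums can be avoided at the cost of at most one generator, and
often at no cost.

\begin{cor}\label{trans}
Suppose that the sequence has at least two terms and that all the $G_n$ are non-trivial and transitive.
Let $z_n$ be the number of fixed points of a point stabilizer in $G_n$, and put
\[
\alpha=\sup_nf_{M_n}\bigl(d(A_{n+1}\wr G_n)\bigr),\qquad\beta_n=d\bigl(T_{n+1}^{z_n}\bigr).
\]
Then
\begin{equation}\label{sand}
\max\Bigl\{\alpha,\ \sup_nf_{M_{n+1}}(\beta_n)\Bigr\}\leq d(W)\leq
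\max\Bigl\{\alpha,\ \sup_nf_{M_{n+1}}(\beta_n+1)\Bigr\}.
\end{equation}
If $d(G_n)\leq\lceil M_n/2\rceil$ for all $n\geq2$, then $d(W)=\max\{2,d(A_2\wr G_1)\}$.
\end{cor}

\begin{proof}
By Proposition~\ref{eval}, $d(Q_{n+1}\wr G_n)$ is the larger of $d(A_{n+1}\wr G_n)$ and
$d(T_{n+1}\wr G_n)$. By Lemma~\ref{est},
\[
f_{m_n}(\beta_n)\leq d(T_{n+1}\wr G_n)\leq\max\{d(G_n),f_{m_n}(\beta_n+1)\}.
\]
Now (\ref{sand}) follows from Theorem~\ref{main}.

For the last statement put $d=\max\{2,d(A_2\wr G_1)\}$. Then $d\leq d(W)$, because $W$ is non-abelian and
maps onto $A_2\wr G_1$. For $n\geq2$ we have $M_n\geq2$ and $d(A_{n+1})\leq d(A_2)\leq d$, so
\[
d(A_{n+1}\wr G_n)\leq d(G_n)+d\leq M_n-1+d\leq M_n(d-1)+1 .
\]
By (\ref{log}), $\beta_{n-1}\leq\lceil M_n/2\rceil+\lceil\log_{60}M_n\rceil\leq M_n\leq M_n(d-1)$. Hence
the upper bound in (\ref{sand}) is at most $d$.
\end{proof}

The hypothesis of the last statement holds for all $2$-generated groups once $|X_1|\geq3$, and for all
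$3$-generated groups once $|X_1|\geq5$. The next example shows that both bounds in (\ref{sand}) are
attained in cases where they differ.

\begin{ex}\label{a5}
Let $G_1=C_2$ act on two points, and let $G_2=S^t$ act regularly, where $S=\Alt(5)$. We use the known
values $P(S,2)=19/30$, $h_S(2)=19$, $h_S(3)=1668$ (see \cite{H}) and $P(\Sym(5),2)=19/40$. For $d=2$
they give
\[
\nu_S(1,1)=1668,\qquad
\nu_S(1,C_2)=\frac{60^2}{120}\left(\frac{19}{30}+\frac{19/40}{3/4}\right)=38 .
\]
So $c_S(1,2)=1630$. Since $z(x)=2$, the group $S^t\wr C_2$ is $2$-generated if and only if $t\leq815$.
For both $t=815$ and $t=816$ we have $d(S^t)=d(S^{2t})=3$, so the bounds in (\ref{sand}) are $2$ and
$3$. The first is attained at $t=815$ and the second at $t=816$. In particular, (\ref{luc}) fails for
$H=S^{816}$, where its right-hand side equals $2$.
\end{ex}

Finally we turn to wreath powers. Burger and Mozes \cite{BM} proved that the infinite wreath power of a
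perfect group without fixed points is generated with positive probability by some finite number of
random elements. Part (ii) below identifies the least such number.

\begin{cor}\label{power}
Let $H$ be a non-trivial finite permutation group. Let $W_n=H\wr\ldots\wr H$ ($n$ factors) and
$W=\ldots\wr H\wr H$.
\begin{itemize}
\item[(i)] If $H$ is transitive, then $d(W_n)=d\bigl((H/H')^{n-1}\wr H\bigr)$ for all $n\geq1$. In
particular, $d(W)=d(W_n)=d(H)$ if $H$ is perfect. Otherwise $d(W_n)-n\,d(H/H')$ is constant for all
large $n$.
\item[(ii)] If $H$ is perfect and has no fixed points, then $d(W)=d(\overline H\wr H)$, and $d(W)$
Haar-random elements generate $W$ with positive probability.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $n\geq2$, $A=H/H'$ and $d=d(A^{n-1}\wr H)$. This group is non-abelian, so $d\geq2$. It maps onto
every $A^i\wr H$ with $i<n$, so $\alpha=d$ in Corollary~\ref{trans}. If $T(H)=1$, all the $\beta_i$
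vanish. Otherwise the degree $\ell$ of $H$ is at least $5$, and by (\ref{log})
\[
\beta_i\leq d+\lceil\log_{60}\ell\rceil\leq d+\ell-2\leq\ell(d-1).
\]
In both cases (\ref{sand}) gives $d(W_n)=d$.

Suppose that $A\neq1$, and let $a_p$ be the rank of its Sylow $p$-subgroup. By Proposition~\ref{eval},
$d(W_n)$ is the maximum of $d(H)$ and the finitely many numbers
\[
\left\lceil\frac{(n-1)\,a_p\dim V^{H_x}+\dim Z^1(H,V)}{\dim V}\right\rceil ,
\]
where $p$ divides $|A|$ and $V$ is an irreducible $\FF_pH$-module. The coefficient of $n$ is at most
$d(A)$, with equality for a suitable trivial module. For large $n$ only the terms with equality matter,
and each of them differs from $n\,d(A)$ by a constant.

(ii) Here $Q_n=\overline H$ for all $n$, so Theorem~\ref{main} gives $d(W)=d(\overline H\wr H)$. Call this
number $d$; it is at least $2$. Counting tuples that lie in a maximal subgroup, we find a constant $C$
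such that
\[
-\log P(H,k)\leq-\log P(\overline H\wr H,k)\leq C2^{-k}\qquad\text{for all }k\geq d .
\]
Put $\lambda_n(k)=-\log P(W_n,k)$, and let $\ell_1,\ldots,\ell_o\geq2$ be the orbit lengths of $H$. Since
$W_{n+1}=W_n\wr H$ and $\overline{W_n}=\overline H$, formula (\ref{prob}) gives
\[
\lambda_{n+1}(k)\leq C2^{-k}+\sum_{j=1}^{o}\lambda_n\bigl(\ell_j(k-1)+1\bigr)\qquad(k\geq d).
\]
By induction on $n$, we get $\lambda_n(k)\leq C\sum_{i\geq0}o^{\,i}\,2^{-2^i(k-1)}<\infty$ for all
$k\geq d$. Hence the probability $\lim_nP(W_n,d)$ that $d$ random elements generate $W$ is positive.
\end{proof}

\end{document}
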